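\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathbb{C}}
\newcommand{\AL}{\EuScript{A}}
\newcommand{\FF}{\EuScript{F}}
\newcommand{\HH}{\EuScript{H}}
\newcommand{\JJ}{\EuScript{J}}
\newcommand{\KK}{\EuScript{K}}
\newcommand{\OO}{\EuScript{O}}
\newcommand{\RR}{\EuScript{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\tht}{\theta}
\newcommand{\bt}{\bar\theta}
\newcommand{\pdr}{\partial}
\newcommand{\bd}{\bar\partial}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\qed}{$\hfill\Box$\medskip}

\begin{document}
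\title{Flatness in the quantisation of fermions\\ with non-linear polarisations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantisation of $n$ fermionic modes with metaplectic correction is known to be flat over the space of linear polarisations, which has dimension $n(n-1)/2$. We determine how far this extends when all polarisations are allowed. We introduce a variety of polarisations with affine leaves, whose dimension is of order $n^22^n$. Over it the natural connection is exactly flat and the half-form pairing is unitary and transitive. We give an integral formula for the parallel transport that is valid also on the cut locus. We then prove the converse: this variety contains every connected holomorphic family that includes the linear polarisations and over which the connection is projectively flat. Without metaplectic correction, the linear family cannot be enlarged.

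\medskip\noindent
Keywords: geometric quantisation, fermions, half-forms, projectively flat bundles\\
MSC(2020): Primary 53D50; Secondary 58C50, 15A66, 81S10
\end{abstract}

\section{Introduction}

Geometric quantisation attaches a Hilbert space to each polarisation of a phase space, and orthogonal projection gives a connection on the resulting bundle. States in different polarisations can be identified consistently where this connection is flat, or at least projectively flat. For bosons this holds over the linear polarisations \cite{ADPW,W92,KW} and fails in general \cite{GM}. On compact phase spaces the curvature is understood semi-classically \cite{FU,Ch}. Exact results for non-linear polarisations are known in special geometries, notably the cotangent bundles of compact groups \cite{Ha,FMMN}.

For fermions the phase space is the odd copy $\Pi V$ of a Euclidean space $(V,g)$ of dimension $2n$, and the linear polarisations form the space $\JJ_g\cong\SO(2n)/\mathrm U(n)$. Building on \cite{Ko,W81}, Wu proved that the bundle $\HH\to\JJ_g$ of quantum Hilbert spaces is projectively flat and that its metaplectic correction $\hat\HH$ is flat \cite[Theorem 3.2]{Wu}. He also showed that parallel transport along a geodesic avoiding the cut locus is a rescaled orthogonal projection \cite[Theorem 3.3]{Wu}. Later work treats holonomy \cite{Wu11}, odd dimensions \cite{Wu17}, pairs of transverse Lagrangian subspaces \cite{Wu19} and families of phase spaces \cite{Wu20}. Connections on Fock modules of super Heisenberg algebras are studied in \cite{FKP}. These results concern polarisations given by linear subspaces.

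The space of all polarisations of $\Pi V$ is much larger: it is a complex manifold $\FF$ of dimension $2^{n-1}(2^n-n-1)$. Our purpose is to find the exact range of Wu's theorems inside $\FF$. The answer is the variety $\RR$ of what we call {\em straight} polarisations. In suitable linear complex coordinates $\tht^i,\bt^i$, their holomorphic coordinates $\zeta^i$ are defined implicitly by
\[ \tht^i=\zeta^i+\sum_jZ_{ij}(\zeta)\,\bt^j,\qquad\text{where}\quad
Z_{ij}=-Z_{ji},\quad \det\Big(\delta_{ki}+\sum_j\frac{\pdr Z_{ij}}{\pdr\zeta^k}\,\bt^j\Big)=1. \]
Constant matrices $Z$ give the linear polarisations. Non-linear solutions exist precisely when $n\ge4$, and $\dim\RR$ is of order $n^22^n$. None of them can be made linear by a real canonical transformation.

We prove that $\hat\HH$ is flat over $\RR$, with parallel transport given by the half-form pairing (Theorem~\ref{flat}). Conversely, a polarisation that pairs unitarily with an open set of linear ones, even up to scalars, is straight (Theorem~\ref{char}). Hence a connected holomorphic family containing $\JJ_g$ is projectively flat if and only if it lies in $\RR$ (Theorem~\ref{max}). No semi-classical limit is involved.

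The proofs adapt several classical ideas. The pairing is that of Blattner, Kostant and Sternberg, and we compare it with a WKB transform having the Van Vleck amplitude; see \cite{W92} for the bosonic theory. We extend Hermitian forms off the diagonal as Calabi did \cite{Ca}. Implicit equations like the one above are familiar from the twistor description of Hermitian structures on Euclidean space \cite{BW}.

In \S\ref{quant} we quantise $\Pi V$ in an arbitrary polarisation, define the connection and derive the identity on which both directions rest. In \S\ref{str} we prove flatness over $\RR$ and compute the parallel transport. The converse and the uncorrected bundle occupy \S\ref{conv}, and \S\ref{con} contains some remarks. Appendix~\ref{A} estimates the size of $\RR$. Appendix~\ref{B} lists the facts on Berezin integrals that we use.

\section{Quantisation in an arbitrary polarisation}\label{quant}

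\subsection{Polarisations and quantum states}

Let $(V,g)$ be oriented, with orthonormal coordinates $\xi^1,\dots,\xi^{2n}$. The functions on $\Pi V$ form the algebra $\AL=\bigwedge^\bullet(V^\CO)^*$. It has a conjugate-linear involution $f\mapsto f^*$ that fixes each $\xi^a$ and reverses products. Derivatives act from the left. The Poisson bracket of two odd functions and the covariant derivative along $X=\sum X^a\pdr/\pdr\xi^a$ are
\[ \{f,h\}=\sum_a\frac{\pdr f}{\pdr\xi^a}\frac{\pdr h}{\pdr\xi^a},\qquad
\nabla_X=X-\hf\sum_aX^a\xi^a. \]
As in \cite[\S3.1]{Wu}, $\AL$ is also the pre-quantum Hilbert space. For $n$-tuples of odd variables we put $\zeta\cdot\eta=\sum\zeta^i\eta^i=-\eta\cdot\zeta$. We write $\CO[\zeta]$ for the exterior algebra on $\zeta$, and $\zeta^K$, $K\subset\{1,\dots,n\}$, for its ordered monomials. Any $2n$ odd functions with independent linear parts are coordinates, that is, they generate $\AL$ freely.

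A {\em polarisation} $F$ is given by a subalgebra $\OO_F\subset\AL$ generated by odd functions $\zeta^1,\dots,\zeta^n$ with independent linear parts and with $\{\zeta^i,\zeta^j\}=0$. The vector fields annihilating $\OO_F$ form an involutive Lagrangian distribution, and every such distribution arises in this way by the Frobenius theorem. The linear parts of the $\zeta^i$ span $(V_J^{1,0})^*$ for an orthogonal complex structure $J=J_F$. We require $J_F$ to be compatible with the orientation, so $J_F\in\JJ_g$. Let $\FF$ be the set of all polarisations. Those with linear generators form the subset $\JJ_g$. The space of quantum states is
\[ \HH_F=\{\psi\in\AL\mid\nabla_X\psi=0\text{ for all $X$ annihilating }\OO_F\}. \]

We call $F$ and $F'$ {\em pairable} if their generators give coordinates $(\zeta,\zeta'^*)$ on $\Pi V$. This means that $J_F+J_{F'}$ is invertible, or that $J_{F'}$ is off the cut locus of $J_F$ \cite[\S A.1, Proposition A.4]{Wu}. Every $F$ is pairable with itself and with a dense open set of linear polarisations.

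Fix $J_0\in\JJ_g$, with linear generators $\tht^i$ such that $\{\tht^i,\bt^j\}=\delta_{ij}$, where $\bt^j=(\tht^j)^*$. We denote the derivatives in these coordinates by $\pdr_i,\bd_i$. The {\em chart centred at $J_0$} is the set of polarisations pairable with $J_0$. Any finite subset of $\FF$ lies in one chart.

\begin{prop}\label{gen}
1. The polarisations $F$ in the chart correspond bijectively to the even polynomials
\[ S(\zeta,\bt)=\bt\cdot\zeta+(\text{terms of degree at least $2$ in }\bt). \]
The algebra $\OO_F$ is generated by the solutions $\zeta^i$ of $\tht^i=\pdr S(\zeta,\bt)/\pdr\bt^i$.\\
2. $\HH_F$ consists of the functions $u(\zeta)\,e^{S-\frac12\bt\cdot\tht}$ with $u\in\CO[\zeta]$.
\end{prop}

\pf 1. Since $(\zeta,\bt)$ are coordinates, $\OO_F$ has unique generators with $\zeta^i\equiv\tht^i$ modulo the ideal $(\bt)$. Write $\tht^i=\Theta^i(\zeta,\bt)$, so that $\Theta(\zeta,0)=\zeta$. Let $D_j$ be the derivative in $\bt^j$ at fixed $\zeta$, and consider the matrices with even entries
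\[ A_{ki}=\pdr\Theta^i/\pdr\zeta^k,\qquad Z_{ij}=D_j\Theta^i. \]
The chain rule gives
\begin{equation}\label{jac}
(\pdr_i\zeta^k)=A^{-1},\qquad(\bd_i\zeta^k)=-{}^T\!ZA^{-1},
\end{equation}
and so $(\{\zeta^k,\zeta^l\})=-{}^T\!A^{-1}(Z+{}^T\!Z)A^{-1}$. Thus the brackets vanish if and only if $Z$ is skew-symmetric. This in turn holds if and only if $\Theta^i=D_iS$ for some $S$: take $S=\sum_d\bt\cdot\Theta_{(d)}/(d+1)$, where $\Theta_{(d)}$ is the part of degree $d$ in $\bt$. The condition $S(\zeta,0)=0$ makes $S$ unique. Conversely, for any $S$ of the stated form, the equations can be solved for $\zeta$ because their linear part can.

2. The vector fields annihilating $\OO_F$ are spanned by the $D_j$, and
\[ \nabla_{D_j}=D_j-\hf\Big(\tht^j+\sum_iZ_{ij}\bt^i\Big)=D_j-\big(D_j(S-\hf\bt\cdot\tht)\big). \]
The common kernel of the $D_j$ is $\CO[\zeta]$.
\qed

The changes of chart are rational in the coefficients of $S$. So $\FF$ is a complex manifold of dimension $2^{n-1}(2^n-n-1)$, and $\HH$ is a holomorphic sub-bundle of $\FF\times\AL$ of rank $2^n$. In a chart, $\zeta,S,\Theta,A,Z,D_j$ will always have the above meaning, and primed letters refer to $F'$.

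\subsection{Metaplectic correction and the natural connection}

Let $\sqrt{\KK^{-1}}\to\JJ_g$ be the half-form bundle of \cite[\S3.2]{Wu}, where $\KK_J=\bigwedge^n(V_J^{1,0})^*$. A symbol $\sqrt{d\zeta}$ stands for a system $\zeta$ of generators of $\OO_F$, together with an element of $\sqrt{\KK^{-1}}$ over $J_F$ whose square is dual to the product of the linear parts of the $\zeta^i$. The half-forms of $F$ are the free $\OO_F$-module of rank one generated by any such symbol, subject to the square root of Berezin's transformation law,
\[ \sqrt{d\tilde\zeta}=\det(\pdr\tilde\zeta/\pdr\zeta)^{-1/2}\sqrt{d\zeta}. \]
The root is determined by its constant term, which is the ratio of the two elements of $\sqrt{\KK^{-1}}$. The corrected space $\hat\HH_F$ is the tensor product of $\HH_F$ with this module over $\OO_F$. In a chart its elements are
\begin{equation}\label{state}
s=u(\zeta)\,e^{S-\frac12\bt\cdot\tht}\sqrt{d\zeta},
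\end{equation}
with the sign of $\sqrt{d\zeta}$ chosen continuously in $F$. The monomials $u=\zeta^K$ are local frames of a holomorphic bundle $\hat\HH\to\FF$.

Normalise the Berezin integral by $\int_{\Pi V}e^{\bt\cdot\tht}=1$. For pairable $F',F$, the half-form pairing is
\begin{equation}\label{pair}
\big\bra\psi'\sqrt{d\zeta'},\psi\sqrt{d\zeta}\,\big\ket
=\int_{\Pi V}\psi'^*\psi\,\det\big(\{\zeta'^{i*},\zeta^j\}\big)^{-1/2}.
\end{equation}
The constant term of the root is taken to be positive when the two half-forms coincide, and is continued to all pairable pairs. This is unambiguous, since the pairable pairs in $\JJ_g\times\JJ_g$ retract to the diagonal along minimal geodesics. The pairing does not depend on the generators. It is holomorphic in $F$ and anti-holomorphic in $F'$.

Taking $F'=F$ gives a Hermitian form on $\hat\HH_F$. Let $\FF^\times$ be the open set where it is non-degenerate. If $F'\in\FF^\times$ is pairable with $F$, we define
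\[ \PP_{F'F}\colon\hat\HH_F\to\hat\HH_{F'}\quad\text{by}\quad
\bra s',\PP_{F'F}s\ket=\bra s',s\ket\quad(s'\in\hat\HH_{F'}). \]
The {\em natural connection} on $\hat\HH\to\FF^\times$ is the infinitesimal form of this projection: the covariant derivative of $s_t\in\hat\HH_{F_t}$ at $t=0$ is $\frac d{dt}\PP_{F_0F_t}s_t$. It preserves the Hermitian form and is compatible with the holomorphic structure, so it is the Chern connection.

Over $\JJ_g$ we recover the connection of \cite{Wu} on $\HH\otimes\sqrt{\KK^{-1}}$. Indeed, the Hermitian forms agree by \cite[Proposition 3.1.2]{Wu}, and a connection defined by orthogonal projection onto a holomorphic sub-bundle is a Chern connection. For unit half-forms at $J,J'\in\JJ_g$, the determinant factor in \eqref{pair} has modulus $(\det\frac{J+J'}2)^{-1/4}$. This is the rescaling in \cite[Theorem 3.3.1]{Wu}, and is reciprocal to the factor written in \cite[Theorem 3.3.2]{Wu}.

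\subsection{Comparison with a fixed spinor space}

We work in a chart. Let $\eta^1,\dots,\eta^n$ be new odd variables and let $\Sigma=\CO[\eta]$. For $v=\sum\eta^Kv_K$ and $v'=\sum\eta^Kv'_K$ in $\AL[\eta]$, put
\[ (v',v)=\sum_K(v'_K)^*\,v_K\in\AL. \]
On $\Sigma$ this is a positive definite inner product. Let $\tau$ take the coefficient of $\zeta^1\cdots\zeta^n$, with any other odd variables written on the left. Set
\[ \al(\zeta,\bt)=(\det A)^{-1/2},\qquad\kappa(\zeta,\eta)=\al(\zeta,\eta)\,e^{S(\zeta,\eta)}, \]
where $\al$ has constant term $1$. For $s$ as in \eqref{state}, define
\[ B_F\colon\hat\HH_F\to\Sigma,\qquad B_Fs=\tau\big(\kappa(\zeta,\eta)\,u(\zeta)\big). \]
This map is holomorphic in $F$. It is not zero, because $\kappa(\zeta,0)=1$. We compare the kernel near $\eta=\bt$ with its Gaussian approximation by means of two even elements of $\AL[\eta]$,
\[ E=\frac{\kappa(\zeta,\bt+\eta)}{\kappa(\zeta,\bt)}\,e^{-\eta\cdot\tht},\qquad
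G=e^q,\quad q=\hf\sum_{i,j}Z_{ij}\eta^i\eta^j. \]
Note that $\eta\cdot\tht$ and $q$ are the parts of $S(\zeta,\bt+\eta)$ of degrees one and two in $\eta$.

\begin{prop}\label{key}
Let $F',F$ be pairable polarisations in the chart and let $c\in\CO$. Then $\bra s',s\ket=c\,(B_{F'}s',B_Fs)$ for all $s',s$ if and only if $(G',G)=c\,(E',E)$ in $\AL$.
\end{prop}

\pf For $h\in\AL$, let $[h]$ be the coefficient of $(\zeta'^1\cdots\zeta'^n)^*\zeta^1\cdots\zeta^n$ in the coordinates $(\zeta,\zeta'^*)$. Put $w=\al'^*\al\,e^{S'^*+S-\bt\cdot\tht}$, an even invertible element of $\AL$. We claim that
\begin{equation}\label{two}
\bra s',s\ket=\big[u'^*u\,w\,(G',G)\big],\qquad
(B_{F'}s',B_Fs)=\big[u'^*u\,w\,(E',E)\big].
\end{equation}
The products $u'^*u$ span $\AL$, and the bilinear form $[h_1h_2]$ is non-degenerate. So the claim implies the proposition.

Let $*$ act on matrices entrywise, and let $\dagger$ be $*$ followed by transposition. For odd $f$ we have $\bd_i(f^*)=(\pdr_if)^*$. By \eqref{jac}, the matrix of brackets $\{\zeta'^{i*},\zeta^j\}$ and the Jacobian matrix of $(\zeta,\zeta'^*)$ with respect to $(\tht,\bt)$ are, respectively,
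\[ (A'^\dagger)^{-1}(1+Z'^\dagger Z)A^{-1}\qquad\text{and}\qquad
\begin{pmatrix}1&Z'^*\\Z&1\end{pmatrix}\begin{pmatrix}A^{-1}&0\\0&(A'^*)^{-1}\end{pmatrix}. \]
Since $Z'^\dagger=-Z'^*$, they have the same determinant. By \eqref{B3} it is
\begin{equation}\label{det}
\det\big(\{\zeta'^{i*},\zeta^j\}\big)=\big(\al'^*\al\,(G',G)\big)^2.
\end{equation}
The root $\al'^*\al\,(G',G)$ has a positive constant term when $F'=F$. The pairable pairs in the chart form a connected set, being the complement of an analytic subset. Hence this is the root used in \eqref{pair}. Changing variables in \eqref{pair} by \eqref{B1} gives the first formula in \eqref{two}.

For the second, write $\kappa=\sum\eta^K\kappa_K(\zeta)$. Then
\[ (B_{F'}s',B_Fs)=\sum_K\overline{\tau(\kappa'_Ku')}\,\tau(\kappa_Ku)=\big[u'^*(\kappa',\kappa)\,u\big]. \]
By \eqref{B2}, $(\kappa',\kappa)=\int\kappa'^*\kappa\,e^{\bar\eta\cdot\eta}\,d\eta\,d\bar\eta$, where $\bar\eta=\eta^*$. Translate $\eta$ by $\bt$ and $\bar\eta$ by $\tht$. As
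\[ (\bar\eta+\tht)\cdot(\eta+\bt)+\eta\cdot\tht+\bt\cdot\bar\eta=\bar\eta\cdot\eta-\bt\cdot\tht, \]
the integrand becomes $w\,E'^*E\,e^{\bar\eta\cdot\eta}$. Therefore $(\kappa',\kappa)=w\,(E',E)$.
\qed

\section{Flatness over the straight polarisations}\label{str}

\subsection{Straight polarisations}

We call $F$ {\em straight} if all $n\times n$ minors of the matrix $(\pdr\zeta^k/\pdr\xi^a)$ belong to $\OO_F$. The condition depends neither on the generators $\zeta$ nor on the linear coordinates $\xi$. Let $\RR\subset\FF$ be the set of straight polarisations. It contains $\JJ_g$.

\begin{lem}\label{straight}
For $F$ in a chart, the following are equivalent:

(a) $F$ is straight;

(b) $S=\bt\cdot\zeta+\hf\sum Z_{ij}(\zeta)\,\bt^i\bt^j$ and $\det A=1$;

(c) $E=G$.
\end{lem}

\pf By \eqref{jac}, the minors in the coordinates $(\tht,\bt)$ are $(\det A)^{-1}$ times those of $\binom1Z$. The latter include $1$ and all $\pm Z_{ij}$. So (a) says that $\det A$ and $Z$ depend on $\zeta$ alone. This is (b), since $A=1$ at $\bt=0$. Clearly (b) implies (c). If (c) holds, the terms linear in $\eta$ give $D_j\al=0$, so $\al=1$. Then $\log E=q$ shows that $S$ has degree at most two in $\bt$.
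\qed

Thus $\RR$ is an algebraic subvariety of $\FF$, and the leaves $\zeta=\text{const}$ of a straight polarisation are affine subspaces.

For $f\in\AL$, let $Q(f)$ be the operator on $\Sigma$ obtained from $f(\tht,\bt)$ by substituting $\pdr/\pdr\eta$ for $\tht$ and $\eta$ for $\bt$ in Weyl (totally anti-symmetric) order.

\begin{lem}\label{inv}
If $F$ is straight, then $B_F$ is invertible and $B_F(fs)=Q(f)B_Fs$ for all $f\in\OO_F$.
\end{lem}

\pf Let $\chi$ be $n$ odd parameters and let $m=\hf(\eta+\chi)$. Since $S$ is quadratic in its second argument,
\[ S(\zeta,\eta)-S(\zeta,\chi)=(\eta-\chi)\cdot\Theta(\zeta,m). \]
If $f(\tht,\bt)=\tilde f(\zeta)$ is in $\OO_F$, then $\tilde f(\zeta)=f(\Theta(\zeta,m),m)$. The substitution $\zeta\mapsto\Theta(\zeta,m)$ has Jacobian determinant $1$, so \eqref{B1} gives
\begin{equation}\label{delta}
\tau\big(e^{S(\zeta,\eta)-S(\zeta,\chi)}\tilde f(\zeta)\big)
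=\tau\big(e^{(\eta-\chi)\cdot\zeta}f(\zeta,m)\big).
\end{equation}
For $f=1$ this says that $B_F$ maps the state with $u=e^{-S(\zeta,\chi)}$ to $\delta_\chi=\pm\prod_i(\eta^i-\chi^i)$. The coefficients of $\delta_\chi$ as a polynomial in $\chi$ span $\Sigma$. Hence $B_F$ is onto, and it is invertible by dimension.

For the second statement it remains to see that the right side of \eqref{delta} is $Q(f)\delta_\chi$ for every $f\in\AL$. It is enough to take $f=e^{a\cdot\tht+b\cdot\bt}$ with odd parameters $a,b$. Then $(Q(f)v)(\eta)=e^{b\cdot(\eta+a/2)}v(\eta+a)$, and both expressions equal $e^{b\cdot m}\delta_\chi(\eta+a)$.
\qed

\subsection{Parallel transport and the Bogoliubov transformations}

\begin{thm}\label{flat}
1. For every $F\in\RR$, the Hermitian form on $\hat\HH_F$ is positive definite.\\
2. The natural connection on $\hat\HH$ is flat over $\RR$, with trivial holonomy: the parallel transport along a piecewise smooth path in $\RR$ from $F$ to $F'$ is a unitary operator $\UU_{F'F}$ that depends only on the end points.\\
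3. If $F,F'\in\RR$ are pairable, then $\UU_{F'F}=\PP_{F'F}$.
\end{thm}

\pf Let $F,F'\in\RR$ be pairable and choose a chart containing both. By Lemma~\ref{straight} and Proposition~\ref{key},
\[ \bra s',s\ket=(B_{F'}s',B_Fs). \]
Taking $F'=F$ and using Lemma~\ref{inv}, we obtain part~1 and the unitarity of $B_F$. The same identity then gives $\PP_{F'F}=B_{F'}^{-1}B_F$.

For arbitrary $F,F'\in\RR$, put $\UU_{F'F}=B_{F'}^{-1}B_F$ in a chart containing both. This equals $\PP_{F'J}\PP_{JF}$ for any linear $J$ in the chart that is pairable with $F$ and $F'$. A generic $J$ serves for two given charts at once, so $\UU_{F'F}$ does not depend on the chart. Any three polarisations lie in one chart, so $\UU_{F''F'}\UU_{F'F}=\UU_{F''F}$.

Finally, let $F_t$ be a smooth path in $\RR$ and let $s_t=\UU_{F_tF_0}s_0$. This is smooth in $t$. For $t$ near any $t_1$ we have $\PP_{F_{t_1}F_t}s_t=s_{t_1}$. Hence $s_t$ is parallel.
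\qed

The next result puts no restriction on the relative position of the end points. Its second part shows that the transport respects observables.

\begin{thm}\label{transport}
1. Let $F,F'\in\RR$ and choose any chart containing both. In the notation \eqref{state}, $\UU_{F'F}$ maps $u$ to
\[ u'(\zeta')=\int e^{S(\zeta,\eta)-S'(\zeta',\eta)}\,u(\zeta)\,d\zeta\,d\eta. \]
Here $\zeta,\zeta',\eta$ are independent variables, and $\int e^{\eta\cdot\zeta}d\zeta\,d\eta=1$.\\
2. Let $F\in\RR$, $J\in\JJ_g$ and $f\in\OO_F$. Then $\UU_{JF}$ carries multiplication by $f$ to the Weyl-ordered operator $f(\hat\xi)$, where $\hat\xi^a=\pdr/\pdr\xi^a+\hf\xi^a$ are the Clifford generators acting on $\hat\HH_J$.
\end{thm}

\pf 1. The integral depends on $F$ and $u$ only through $B_Fs$. So it defines a map $C_{F'}B_F$, where $C_{F'}\colon\Sigma\to\hat\HH_{F'}$ does not involve $F$. By \eqref{delta} for $F'$ and $f=1$, the operator $B_{F'}C_{F'}$ is independent of $F'$. When $F=F'=J_0$, the integral is $\int e^{\eta\cdot(\zeta-\zeta')}u(\zeta)\,d\zeta\,d\eta=u(\zeta')$. Therefore $C_{F'}=B_{F'}^{-1}$.

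2. By continuity we may assume that $J$ is pairable with $F$, and take $J_0=J$. The Clifford generators corresponding to $\tht^i$ and $\bt^i$ act on $u(\tht)$ as $\tht^i$ and $\pdr_i$ \cite[Proposition 3.1.3]{Wu}. The map $B_{J_0}\colon u\mapsto\tau(e^{\eta\cdot\zeta}u)$ carries them to $\pdr/\pdr\eta^i$ and $\eta^i$. Now apply Lemma~\ref{inv}.
\qed

For example, let $n=4$ and $S=\bt\cdot\zeta+t\,\zeta^1\zeta^2\bt^3\bt^4$ with $t\in\CO$. Then
\[ \zeta^1=\tht^1,\quad\zeta^2=\tht^2,\quad
\zeta^3=\tht^3-t\,\tht^1\tht^2\bt^4,\quad\zeta^4=\tht^4+t\,\tht^1\tht^2\bt^3. \]
This polarisation is straight, and the transport to $J_0$ is the non-linear Bogoliubov transformation $u(\zeta)\mapsto(1+t\,\tht^1\tht^2\pdr_3\pdr_4)\,u(\tht)$.

\section{The range of projective flatness}\label{conv}

\subsection{The bundle with metaplectic correction}

\begin{thm}\label{char}
For any $F\in\FF$, the following are equivalent:

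(a) $F$ is straight;

(b) $\hat\HH_F$ is positive definite, and $\PP_{JF}$ is unitary for every $J\in\JJ_g$ pairable with $F$;

(c) $\hat\HH_F$ is positive definite, and $\PP_{JF}$ is a scalar multiple of a unitary operator for all $J$ in some non-empty open subset of $\JJ_g$.
\end{thm}

\pf Theorem~\ref{flat} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Assume (c), and use the chart centred at $J_0=J_F$. Then $Z$ has no constant term. The linear polarisations $J_Y$ in the chart are labelled by constant skew-symmetric matrices $Y$, and they are exactly those pairable with $F$. For $J_Y$, both $E$ and $G$ equal $G_Y=\exp(\hf\sum Y_{ij}\eta^i\eta^j)$. Write $E=E_++E_-$ for the parts of even and odd degree in $\eta$. We show that $E_+=G$ and $E_-=0$.

\smallskip\noindent{\em The even part.}
Let $M_Y=B_{J_Y}\PP_{J_YF}\colon\hat\HH_F\to\Sigma$. As $(v,M_Ys)=\bra B_{J_Y}^{-1}v,s\ket$, this map is anti-holomorphic in $Y$ on the whole space of skew-symmetric matrices. So the traceless part of $M_{Y'}^\dagger M_Y$ is holomorphic in $Y'$ and anti-holomorphic in $Y$. By (c) it vanishes on an open subset of the diagonal, hence everywhere.

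Since $(1,E)=(1,G)=1$, Proposition~\ref{key} with $F'=J_0$ gives $M_0=B_F\ne0$. It follows that
\begin{equation}\label{conf}
B_F^\dagger B_F=\lambda>0,\qquad M_Y=\mu(Y)\,B_F
\end{equation}
for scalars $\lambda$ and $\mu(Y)$. By Proposition~\ref{key} again,
\[ (G_Y,G)=\mu(Y)\,(G_Y,E)\qquad\text{for all }Y. \]
The left side has constant term $1$. The constant term of $(G_Y,E)$ is therefore a polynomial in the entries of $\bar Y$ without zeros. So it is constant, and equal to its value $1$ at $Y=0$. Thus $\mu=1$ and
\[ \sum_{|K|\text{ even}}\Pf(\bar Y_K)\,(E_K-G_K)=(G_Y,E-G)=0, \]
where $Y_K$ is the principal submatrix indexed by $K$. These Pfaffians are linearly independent, since no two share a monomial. Hence $E_+=G$.

\smallskip\noindent{\em The odd part.}
The derivation $D_j-\pdr/\pdr\eta^j$ annihilates $\kappa(\zeta,\bt+\eta)$. Using $D_jS=\tht^j$ and $D_j\tht^i=Z_{ij}$, we get
\[ \Big(D_j-\frac\pdr{\pdr\eta^j}\Big)\log E=-D_j\log\al+\sum_iZ_{ij}\eta^i
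=-D_j\log\al-\frac{\pdr q}{\pdr\eta^j}. \]
Equivalently,
\[ D_j(\al E)=\al\Big(\frac\pdr{\pdr\eta^j}-\frac{\pdr q}{\pdr\eta^j}\Big)E. \]
The operator on the right changes the parity in $\eta$ and annihilates $E_+=e^q$. So $D_j(\al E_-)=0$, and $f_K=\al E_K$ lies in $\OO_F$ for every $K$ of odd size.

By \eqref{conf} and Proposition~\ref{key} with $F'=F$,
\[ \lambda\,(G,G)=(E,E)=(G,G)+(E_-,E_-). \]
The coefficients of $E_-$ are odd, so they have no constant terms. Hence $\lambda=1$ and $(E_-,E_-)=0$, that is, $\sum_Kf_K^*f_K=0$. Write $f_K=\sum_Ic_{KI}\zeta^I$. In the coordinates $(\zeta,\zeta^*)$, the coefficient of $(\zeta^I)^*\zeta^I$ in $\sum_Kf_K^*f_K$ is $\sum_K|c_{KI}|^2$. So all $f_K$ vanish. Thus $E=G$, and $F$ is straight by Lemma~\ref{straight}.
\qed

\begin{thm}\label{max}
Let $X$ be a connected complex manifold and let $\iota\colon X\to\FF^\times$ be a holomorphic map whose image contains a non-empty open subset of $\JJ_g$.\\
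1. The following are equivalent: (a) $\iota^*\hat\HH$ is projectively flat; (b) $\iota^*\hat\HH$ is flat; (c) $\iota(X)\subset\RR$.\\
2. Every point of $\RR$ belongs to such a flat family containing the whole of $\JJ_g$.
\end{thm}

\pf 1. By Theorem~\ref{flat}, only (a)$\Rightarrow$(c) needs proof. The Hermitian form is positive definite over $X$, because it is non-degenerate everywhere and definite at the linear polarisations.

Near a point of $X$, rescale the form by a positive function so that its Gram determinant in some holomorphic frame is $1$. The Chern curvature becomes traceless and remains scalar, so it vanishes. A parallel orthonormal frame $\{s_a\}$ for the rescaled form is holomorphic, and its Gram matrix for the original form is scalar.

The matrix $\bra s_a(x'),s_b(x)\ket$ is anti-holomorphic in $x'$, holomorphic in $x$, and scalar on the diagonal. So it is scalar for all nearby $x',x$. Writing $\PP=\PP_{\iota(x')\iota(x)}$, we conclude that $\PP^\dagger\PP$ is scalar on a non-empty open set of pairs $(x',x)$.

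The pairable pairs form the complement of a proper analytic subset of $\bar X\times X$, which is connected. On this set $\PP^\dagger\PP$ is real analytic, so it is scalar throughout. Letting $\iota(x')$ run over linear polarisations, we see that each $\iota(x)$ satisfies Theorem~\ref{char}(c).

2. Let $F\in\RR$ have generators $\zeta(\xi)$. For $\gamma\in\SO(V^\CO)$ and $t\in\CO$, the functions $t^{-1}\zeta(t\gamma\xi)$ are polynomial in $t$ and generate a straight polarisation. This family, with $X=\SO(V^\CO)\times\CO$, passes through $F$ and covers $\JJ_g$ at $t=0$.
\qed

If $n\ge2$ and $t\ne0$, the polarisation with $S=\bt\cdot\zeta+t\,\zeta^1\zeta^2\bt^1\bt^2$ has $\det A\ne1$. So for $n\ge2$, $\hat\HH$ is not projectively flat on any neighbourhood in $\FF^\times$ of a linear polarisation.

\subsection{The bundle without metaplectic correction}

Over $\JJ_g$, the correction changes the curvature only by a scalar. For non-linear polarisations the pairing of half-forms is a function on $\Pi V$, and the correction is indispensable. We give $\HH\subset\FF\times\AL$ the connection defined by orthogonal projection, using the pre-quantum inner product of \cite[\S3.1]{Wu}.

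\begin{prop}
If $\HH$ is projectively flat over a connected real submanifold $X\subset\FF$ containing $\JJ_g$, then $X=\JJ_g$.
\end{prop}

\pf As $\JJ_g$ is compact, it suffices to show that $T_{J_0}X=T_{J_0}\JJ_g$ for $J_0\in\JJ_g$. Let $P$ be the orthogonal projection onto $\HH_{J_0}$. The covariant derivatives $\nabla_i,\nabla_{\bar i}$ along $\pdr_i,\bd_i$ satisfy
\[ \nabla_i^\dagger=-\nabla_{\bar i},\qquad
\nabla_{\bar i}\nabla_j+\nabla_j\nabla_{\bar i}=-\delta_{ij},\qquad P\nabla_i=0. \]
A tangent vector at $J_0$ is a variation $f(\tht,\bt)$ of $S$. It changes $\zeta^k$ by $-\bd_kf$. By Proposition~\ref{gen}, it changes a state $\psi$ with fixed $u$ by
\[ \dot\psi=f\psi-\sum_k(\bd_kf)\nabla_k\psi. \]
The second fundamental form $\beta_f\psi=(1-P)\dot\psi$ is complex linear in $f$. The curvature on $f',f$ is $\beta_{f'}^\dagger\beta_f-\beta_f^\dagger\beta_{f'}$ up to sign.

Let $f$ be tangent to $X$. The vector $f'=\bt^i\bt^j$ has $\beta_{f'}=-\nabla_i\nabla_j$, and both $f'$ and $\sqrt{-1}f'$ are tangent to $\JJ_g$. So projective flatness makes $\psi\mapsto P\nabla_{\bar i}\nabla_{\bar j}\dot\psi$ a scalar operator. With $h=\bd_i\bd_jf$ and $\Delta=\sum_k\pdr_k\bd_k$, the relations above give
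\[ P\nabla_{\bar i}\nabla_{\bar j}\dot\psi
=-P\Big(h\psi+\sum_k(\bd_kh)\nabla_k\psi\Big)=-P\big((h+\Delta h)\psi\big). \]
The map $h\mapsto PhP$ is injective, since it takes the monomials $\bt^K\tht^I$ to the linearly independent operators $u\mapsto\pdr^K(\tht^Iu)$. So $h+\Delta h$ is constant, and so is $h$, because $\Delta$ lowers degree. Thus $f$ is quadratic in $\bt$ with constant coefficients, which means that it is tangent to $\JJ_g$.
\qed

\section{Concluding remarks}\label{con}

Flatness over the linear polarisations can be traced to the uniqueness of the irreducible Clifford module. That explanation is not available over $\RR$, because the pre-quantum operators $\hat\xi^a$ need not preserve $\HH_F$. Here the Clifford module structure on $\hat\HH_F$ is a consequence of flatness, and Theorem~\ref{transport}.2 shows that it extends the action of the holomorphic functions.

The non-linear examples also mark a difference from bosons. A positive bosonic polarisation requires $1-Z^\dagger Z>0$, so a matrix $Z(\zeta)$ holomorphic on all of $\CO^n$ would be constant by Liouville's theorem. For fermions there is no such bound.

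Theorem~\ref{char} applies to every polarisation, whereas Theorem~\ref{max} concerns holomorphic families that extend the linear one. We have not classified flat families that are merely smooth, or that contain no open set of linear polarisations. We have also not determined the irreducible components of $\RR$.

\appendix
\section{Geometry of the space of straight polarisations}\label{A}

By a real canonical transformation we mean an even automorphism of $\AL$ that preserves the Poisson bracket and commutes with $*$.

\begin{prop}
1. If $n\le3$, then $\RR=\JJ_g$.\\
2. If $n\ge4$, then $\RR\ne\JJ_g$ and
\[ \max\Big\{2^{n-1}-1,\ \tbinom n2+(n-1)(n-4)\,2^{n-3}\Big\}\le\dim_\CO\RR\le n(n-1)\,2^{n-2}. \]
3. No element of $\RR\setminus\JJ_g$ is the image of a linear polarisation under a real canonical transformation.
\end{prop}

\pf 1. The case $n=1$ is trivial. The terms of $\det A=1$ that are linear in $\bt$ give $\sum_i\pdr Z_{ij}/\pdr\zeta^i=0$. For $n=2$ this makes $Z_{12}$ constant. For $n=3$, let $\{i,j,k\}=\{1,2,3\}$. The coefficient of $\zeta^k$ in the $j$th equation shows that $\zeta^i\zeta^k$ does not occur in $Z_{ij}$. So $Z_{ij}$ is a constant plus $c_{ij}\zeta^i\zeta^j$, with $c_{ij}=c_{ji}$. The equations then read $c_{ij}+c_{kj}=0$, and they force $c=0$.

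2. The upper bound is the dimension of the space of skew-symmetric matrices with even entries in $\CO[\zeta]$. For the lower bounds we exhibit two linear spaces of solutions.

First, for $i<j$ let $Z_{ij}$ be any even function of $\zeta^1,\dots,\zeta^{i-1}$. Then $A$ is triangular with unit diagonal. This space has dimension
\[ (n-1)+\sum_{i=2}^n(n-i)2^{i-2}=2^{n-1}-1, \]
which exceeds $\binom n2$ for $n\ge4$.

Second, let $Z=Z^0+\zeta^1W$. Here $Z^0$ is constant and skew-symmetric, and $W$ is skew-symmetric with $W_{1j}=0$ and with odd entries in $\CO[\zeta^2,\dots,\zeta^n]$. The first column of $A$ is that of the identity matrix. The complementary block differs from the identity by multiples of $\zeta^1$. Hence
\[ \det A=1-\zeta^1\sum_{i,j\ge2}\frac{\pdr W_{ij}}{\pdr\zeta^i}\,\bt^j. \]
So $\det A=1$ imposes at most $(n-1)2^{n-2}$ linear conditions on the $\binom{n-1}22^{n-2}$ coefficients of $W$, and none on $Z^0$.

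3. Suppose $F\in\RR$ is such an image. Then $\OO_F$ has generators with $\{\tilde\zeta^{i*},\tilde\zeta^j\}=\delta_{ij}$. In the chart centred at $J_F$, \eqref{det} gives $(G,G)^2=h^*h$, where $h=\det(\pdr\zeta/\pdr\tilde\zeta)\in\OO_F$. Now $(G,G)=1+\sum_{K\ne\emptyset}G_K^*G_K$, and these $G_K$ lie in $\OO_F$ and have no constant terms. Setting $\zeta^*=0$ shows that $h$ is a constant of modulus one. So $\sum_{K\ne\emptyset}G_K^*G_K=0$. As at the end of the proof of Theorem~\ref{char}, each of these $G_K$ vanishes. In particular $Z=0$, and $F$ is linear.
\qed

\section{Berezin integrals}\label{B}

Let $\phi$ and $\omega=\omega(\phi)$ be two systems of odd coordinates, the substitution possibly involving odd parameters. Berezin's formula for the change of variables \cite{Be} is
\begin{equation}\label{B1}
\int h\,d\phi=\int h\,\det(\pdr\omega/\pdr\phi)\,d\omega.
\end{equation}
In particular, the integral is invariant under translations.

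With $\bar\eta=\eta^*$ and the normalisation $\int e^{\bar\eta\cdot\eta}d\eta\,d\bar\eta=1$, expanding the exponential gives
\begin{equation}\label{B2}
\int(\eta^I)^*\,\eta^K\,e^{\bar\eta\cdot\eta}\,d\eta\,d\bar\eta=\delta_{IK}.
\end{equation}

For a skew-symmetric matrix $Z$ we have $\exp(\hf\sum Z_{ij}\eta^i\eta^j)=\sum\eta^K\Pf(Z_K)$, summed over $K$ of even size. If $Y$ and $Z$ are skew-symmetric with entries in a commutative $\CO$-algebra, then
\begin{equation}\label{B3}
\Big(\sum_{|K|\text{ even}}\Pf(Y_K)\Pf(Z_K)\Big)^2=\det(1+{}^TYZ).
\end{equation}
Indeed, by \eqref{B2} the sum is the Gaussian integral in $(\eta,\bar\eta)$ with matrix $\big(\begin{smallmatrix}Z&-1\\1&-Y\end{smallmatrix}\big)$. Up to sign this integral is the Pfaffian of the matrix \cite{Be}, whose square is $\det(1-YZ)$.

\end{document}
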